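# A short proof of the small Deborah number limit of the Doi–Onsager equation without hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that solutions of the inhomogeneous Doi–Onsager equation converge, as the Deborah number tends to zero, to local equilibria whose director is a weak solution of the harmonic map heat flow. We give a short proof of their full theorem and remove two of its hypotheses. We compare the solution with the Gibbs state of its own mean field. The embedding $W^{1,1}(\mathbb S^2)\subset L^2(\mathbb S^2)$ shows that the two differ by $O(\varepsilon)$ in $L^2$. The limit equation then follows from two exact identities that are linear in the rescaled difference.

## 1. Introduction

### 1.1 Setting

Let $d\in\{2,3\}$ and $\alpha>15/2$. Let $k\ge0$ be a radial function on $\mathbb R^d$ with
$$\int k=1,\qquad \kappa:=\frac1d\int|z|^2k(z)\,dz<\infty ,$$
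and put $k_\varepsilon(x)=\varepsilon^{-d/2}k(x/\sqrt\varepsilon)$. On the unit sphere write
$$\langle g\rangle=\int_{\mathbb S^2}g\,dm,\qquad \mathcal R=m\wedge\nabla_m,\qquad q(m)=m\otimes m-\tfrac13I,\qquad Q[g]=\langle gq\rangle .$$

For a density $f(x,t,m)$ with $\langle f\rangle=1$, the Maier–Saupe potential is
$$\mathcal U_\varepsilon[f]=\alpha\iint|m\wedge m'|^2k_\varepsilon(x-x')f(x',t,m')\,dm'dx'=\alpha\big(\tfrac23-A:q\big),\qquad A=k_\varepsilon*Q[f].$$
The Doi–Onsager equation without hydrodynamics is
$$\varepsilon\,\partial_tf=\mathcal R\cdot(f\mathcal R\mu),\qquad \mu=\log f+\mathcal U_\varepsilon[f].\tag{1}$$

The homogeneous energy of a probability density $g$ on $\mathbb S^2$ is
$$\mathcal E_0[g]=\langle g\log g\rangle+\frac\alpha3-\frac\alpha2|Q[g]|^2 .$$
As recalled in §2, its minimum $E_0$ is attained at the densities $h_\nu=Z^{-1}e^{\eta(m\cdot\nu)^2}$, $\nu\in\mathbb S^2$, where $\eta=\eta(\alpha)>0$. They satisfy $Q[h_\nu]=Sq(\nu)$ with $S=\eta/\alpha$. Fix $e_0\in\mathbb S^2$ and put $Q_*=Sq(e_0)$. The total energy is
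$$\mathcal E_\varepsilon[f]=\int\big(\mathcal E_0[f]-E_0\big)\,dx+\frac\alpha4\iint k_\varepsilon(x-y)\,\big|Q[f](x)-Q[f](y)\big|^2dx\,dy.\tag{2}$$
This is the form used in the energy law of [LW]; see also the remark at the end of §5. Finally, let
$$X_T=L^2(0,T;H^1(\mathbb S^2))\cap H^1(0,T;H^{-1}(\mathbb S^2)),\qquad \Omega=\mathbb R^d\times(0,\infty).$$

**Theorem.** *Let $f^{in}_\varepsilon\in L^\infty(\mathbb R^d;L^2(\mathbb S^2))$ satisfy*
$$f^{in}_\varepsilon\ge\delta>0,\qquad\langle f_\varepsilon^{in}\rangle=1,\qquad f^{in}_\varepsilon-h_{e_0}\in L^2(\mathbb R^d\times\mathbb S^2).$$

**(i)** *Equation (1) with this initial datum has a unique positive solution $f_\varepsilon$ with $\langle f_\varepsilon\rangle=1$ and $f_\varepsilon\in L^\infty(\mathbb R^d;X_T)$ for all $T$. In particular $\partial_tf_\varepsilon$ and $\Delta_{\mathbb S^2}f_\varepsilon$ belong to $L^\infty(\mathbb R^d;L^2(0,T;H^{-1}))$. The solution is smooth in $(t,m)$ for $t>0$, with bounds uniform in $x$ on compact subsets of $(0,\infty)\times\mathbb S^2$, and $f_\varepsilon\ge\delta e^{-6\alpha t/\varepsilon}$. If $\mathcal E_\varepsilon[f^{in}_\varepsilon]<\infty$, then for every $t\geq 0$*
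$$\mathcal E_\varepsilon[f_\varepsilon(t)]+\frac1\varepsilon\int_0^t\!\!\int\big\langle f_\varepsilon|\mathcal R\mu_\varepsilon|^2\big\rangle\,dx\,ds=\mathcal E_\varepsilon[f_\varepsilon^{in}].\tag{3}$$

**(ii)** *Suppose also that*
$$\|f^{in}_\varepsilon-h_{e_0}\|_{L^2(\mathbb R^d\times\mathbb S^2)}\le C,\qquad \mathcal E_\varepsilon[f^{in}_\varepsilon]\le C\varepsilon.\tag{4}$$
*Then every sequence $\varepsilon\to0$ has a subsequence along which, for all $T>0$ and all compact $W\subset\mathbb R^d$,*
$$Q[f_\varepsilon]\to Sq(n)\ \text{ in }C([0,T];L^2(W)),\qquad f_\varepsilon\to h_n\ \text{ in }L^2(W\times(0,T)\times\mathbb S^2).$$
*Here $n$ is an $\mathbb S^2$-valued map with*
$$n-e_0\in C([0,T];L^2(\mathbb R^d))\cap L^\infty(0,T;H^1(\mathbb R^d)),\qquad\partial_tn\in L^2(\Omega),\tag{5}$$
*and $Q[f_\varepsilon^{in}]\to Sq(n(\cdot,0))$ in $L^2_{loc}$. It is a weak solution of $\partial_tn=\Lambda(\Delta n+|\nabla n|^2n)$: for all $\Theta\in C_c^\infty(\mathbb R^d\times[0,\infty);\mathbb R^3)$,*
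$$\int_\Omega\Theta\cdot(\partial_tn\wedge n)=\Lambda\int_\Omega\partial_j\Theta\cdot(n\wedge\partial_jn).\tag{6}$$
*The coefficient is $\Lambda=\alpha\kappa S^2/\gamma$, where $\gamma=\gamma(\alpha)>0$ is defined in Lemma 3.*

### 1.2 Previous results

Kuzuu and Doi [KD] and E and Zhang [EZ] derived the director dynamics formally. Wang, Zhang and Zhang [WZZ] justified the limit, with hydrodynamics, by a Hilbert expansion around a smooth limit solution. Degond, Frouvelle and Liu [DFL] gave a formal derivation by generalized collision invariants and suggested that it might lead to simpler convergence proofs.

For rough data and weak solutions, the theorem above is due to Liu and Wang [LW, Theorem 1.1]. They make the additional assumptions
$$\nabla k\in L^1(\mathbb R^d),\qquad\|f_\varepsilon^{in}\|^2_{L^\infty(\mathbb R^d;L^2(\mathbb S^2))}\le C/\varepsilon.\tag{7}$$
To my knowledge, theirs is the only previous proof.

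### 1.3 What is new

The proof in [LW] studies $f_\varepsilon-h_n$. It obtains no rate for this difference, so a singular remainder has to be controlled separately. We write instead
$$f_\varepsilon=M_{A_\varepsilon}(1+\varepsilon w_\varepsilon),\qquad M_{A_\varepsilon}=\frac{e^{-\mathcal U_\varepsilon[f_\varepsilon]}}{\langle e^{-\mathcal U_\varepsilon[f_\varepsilon]}\rangle},$$
and show in a few lines that $w_\varepsilon$ is bounded in $L^2(\Omega\times\mathbb S^2)$. The two proofs compare as follows.

| Step | In [LW] | Here |
|---|---|---|
| Strong convergence of $f_\varepsilon$ | Weak $L^1$ compactness, Nash inequality, kernel and coercivity of the linearized operator, micro–macro decomposition | The Sobolev inequality on $\mathbb S^2$ (Lemma 1) |
| Singular remainder | Uniform $H^2(\mathbb S^2)$ estimates, Egorov's theorem, uniform integrability | No remainder occurs |
| Elastic term | Square root of the nonlocal operator, commutator estimates and limits | Exchanging $x$ and $y$ (Lemma 2) |

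The argument does not use (7), and $\delta$ may depend on $\varepsilon$. It also gives the global rate $\|f_\varepsilon-M_{A_\varepsilon}\|_{L^2(\Omega\times\mathbb S^2)}\le C\varepsilon$.

Several ingredients are borrowed. Weak limits of scaled fluctuations are classical in kinetic theory [BGL], and the Gibbs-weighted form of (1) is standard (see [DFL]). The cell problem in Lemma 3 comes from [KD], and the wedge form (6) from [C]. Lemma 2 is in the spirit of [BBM]. Its Fourier argument is adapted from [LW], as is the use of $\phi-\phi^3/3$ in §4.

## 2. Preliminaries

Repeated indices are summed. We use $\mathcal R\cdot\mathcal R=\Delta_{\mathbb S^2}$, $|\mathcal Rg|=|\nabla_mg|$, $\langle g\mathcal Rp\rangle=-\langle p\mathcal Rg\rangle$ and $\Delta_{\mathbb S^2}q=-6q$.

For $3\times3$ matrices let $P\wedge B\in\mathbb R^3$ be the sum of the cross products of corresponding columns. This product is bilinear and antisymmetric. If $B$ is symmetric, then $I\wedge B=0$, so
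$$q(m)\wedge B=m\wedge Bm=\tfrac12\mathcal R(B:q).\tag{8}$$

Let $\mathcal B$ be the set of symmetric traceless matrices with $|B|\le1$. Since $|q|\le1$, the fields $Q[f]$ and $k_\varepsilon*Q[f]$ take values in $\mathcal B$. For $B\in\mathcal B$ put
$$M_B=\frac{e^{\alpha B:q}}{Z_B},\qquad Z_B=\langle e^{\alpha B:q}\rangle,\qquad L_Bp=\mathcal R\cdot(M_B\mathcal Rp).$$
The operator $L_B$ is elliptic and self-adjoint, and its kernel consists of the constants. With $C$ depending only on $\alpha$,
$$C^{-1}\le M_B\le C,\qquad\|M_B\|_{C^1}\le C,\qquad\|M_B-M_{B'}\|_{C^1}\le C|B-B'|.\tag{9}$$

Besides textbook Sobolev and linear PDE theory, we use two published facts. Neither concerns the dynamics, and [LW] relies on the same classification and on the lifting theorem of [BZ].

**Fact A** (classification [FS, LZZ] and stability [ZZ]; see [WZZ, §3]). *For $\alpha>15/2$ there is $\eta>0$ with the following property. The smooth positive probability densities at which $\mathcal E_0$ has zero first variation and nonnegative second variation, under the mass constraint, are exactly the $h_\nu$, $\nu\in\mathbb S^2$.*

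**Fact B** (lifting [BC]; see also [BZ]). *Let $U$ be a ball in $\mathbb R^N$. If $P\in H^1(U)$ takes values in $q(\mathbb S^2)\cong\mathbb{RP}^2$, then $P=q(n)$ for some $n\in H^1(U;\mathbb S^2)$.*

To pass from Fact A to global minimizers, note that for every probability density $g$,
$$\mathcal E_0[g]+\frac\alpha2|Q[g]-B|^2=\Big\langle g\log\frac g{M_B}\Big\rangle+V(B),\qquad V(B)=\frac\alpha3+\frac\alpha2|B|^2-\log Z_B .$$
Relative entropy is nonnegative, so $\mathcal E_0[g]\ge V(B)\ge\mathcal E_0[M_B]$ when $B=Q[g]$. Hence $\mathcal E_0$ attains its infimum on the compact family $\{M_B:B\in\mathcal B\}$. By Fact A and rotation invariance, *the smooth positive minimizers are exactly the $h_\nu$.*

Their Euler–Lagrange equation is $h_\nu=M_{Q[h_\nu]}$. This gives $Q[h_\nu]=(\eta/\alpha)q(\nu)$.

## 3. Three lemmas

The first lemma is the key estimate.

**Lemma 1.** *Let $B\in\mathcal B$ and let $f$ be a smooth positive probability density on $\mathbb S^2$. Then*
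$$\Big\|\frac f{M_B}-1\Big\|_{L^2(\mathbb S^2)}^2\le C(\alpha)\,\Big\langle f\,\Big|\mathcal R\log\frac f{M_B}\Big|^2\Big\rangle .$$

*Proof.* Let $g=f/M_B$ and let $\bar g$ be its mean over $\mathbb S^2$. Since $\langle M_Bg\rangle=\langle M_B\rangle=1$, we have $|1-\bar g|=|\langle M_B(g-\bar g)\rangle|\le C\|g-\bar g\|_2$. The Sobolev–Poincaré inequality in dimension two, (9) and Cauchy–Schwarz give
$$\|g-1\|_2\le C\|g-\bar g\|_2\le C\langle|\mathcal Rg|\rangle\le C\langle f|\mathcal R\log g|\rangle\le C\langle f|\mathcal R\log g|^2\rangle^{1/2}.\qquad\square$$

The second lemma concerns the variable $x$ alone. Put
$$D_\varepsilon u(x,z)=\frac{u(x+\sqrt\varepsilon z)-u(x)}{\sqrt\varepsilon},\qquad\|F\|_k^2=\iint|F(x,z)|^2k(z)\,dz\,dx .$$
The last term of (2) equals $\frac{\alpha\varepsilon}4\|D_\varepsilon Q[f]\|_k^2$. Let $\mathcal F$ be the unitary Fourier transform and $\hat k(\xi)=\int k(z)\cos(z\cdot\xi)\,dz$. For $u\in L^2(\mathbb R^d)$,
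$$\frac\varepsilon2\|D_\varepsilon u\|_k^2=(u,u-k_\varepsilon*u)_{L^2}=\int\big(1-\hat k(\sqrt\varepsilon\xi)\big)|\mathcal Fu|^2\,d\xi.\tag{10}$$

**Lemma 2.** *Along a sequence $\varepsilon\to0$, let $Q_\varepsilon:\mathbb R^d\to\mathcal B$ satisfy $\|Q_\varepsilon-Q_*\|_2+\|D_\varepsilon Q_\varepsilon\|_k\le K$. Put $A_\varepsilon=k_\varepsilon*Q_\varepsilon$.*

*(a) We have $\|A_\varepsilon-Q_\varepsilon\|_2\le K\sqrt\varepsilon$, and $(Q_\varepsilon)$ is precompact in $L^2_{loc}$.*

*(b) If $Q_\varepsilon\to Q$ in $L^2_{loc}$, then $\|Q-Q_*\|_{H^1}\le CK$, and for $\Theta\in C_c^\infty(\mathbb R^d;\mathbb R^3)$,*
$$\frac2\varepsilon\int\Theta\cdot(Q_\varepsilon\wedge A_\varepsilon)\,dx\longrightarrow-\kappa\int\partial_j\Theta\cdot(Q\wedge\partial_jQ)\,dx .$$
*The left side is bounded in absolute value by $CK\|\nabla\Theta\|_2$.*

*Proof.* (a) The first claim follows from $A_\varepsilon-Q_\varepsilon=\sqrt\varepsilon\int k\,D_\varepsilon Q_\varepsilon\,dz$.

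The function $1-\hat k$ is continuous and is positive away from $0$. It is asymptotic to $\kappa|\xi|^2/2$ at $0$ and tends to $1$ at infinity. Hence $1-\hat k(\xi)\ge c\min(|\xi|^2,1)$. For $u_\varepsilon=Q_\varepsilon-Q_*$, (10) gives
$$\int_{|\xi|>R}|\mathcal Fu_\varepsilon|^2\le CK^2(R^{-2}+\varepsilon).$$
For fixed $R$, the part of $u_\varepsilon$ with frequencies $|\xi|\le R$ is bounded in $H^1$. By Rellich's theorem, the sequence $(u_\varepsilon)$ is therefore totally bounded in $L^2$ of each ball.

(b) For $\varphi\in C_c^\infty$ we have $\|D_\varepsilon\varphi(\cdot,z)\|_2\le|z|\,\|\nabla\varphi\|_2$. Dominated convergence in $z$ gives
$$\|D_\varepsilon\varphi-z\cdot\nabla\varphi\|_k\to0.\tag{11}$$
Let $G_{\varepsilon,j}=\int z_jk(z)D_\varepsilon Q_\varepsilon\,dz$, so that $\|G_{\varepsilon,j}\|_2\le\sqrt\kappa K$. A change of variables, (11) and $\int z_iz_jk=\kappa\delta_{ij}$ yield
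$$\int G_{\varepsilon,j}\,\varphi\,dx=-\iint z_jk(z)\,u_\varepsilon(x)\,D_\varepsilon\varphi\,dz\,dx\longrightarrow-\kappa\int(Q-Q_*)\,\partial_j\varphi\,dx .$$
Thus $\|Q-Q_*\|_{H^1}\le CK$ and $G_{\varepsilon,j}\rightharpoonup\kappa\,\partial_jQ$ in $L^2$.

Now exchange $x$ and $y$ and use the antisymmetry of $\wedge$:
$$\begin{aligned}\frac2\varepsilon\int\Theta\cdot(Q_\varepsilon\wedge A_\varepsilon)\,dx&=\frac1\varepsilon\iint k_\varepsilon(x-y)\big(\Theta(x)-\Theta(y)\big)\cdot\big(Q_\varepsilon(x)\wedge Q_\varepsilon(y)\big)\,dx\,dy\\&=-\iint k(z)\,D_\varepsilon\Theta\cdot\big(Q_\varepsilon(x)\wedge D_\varepsilon Q_\varepsilon\big)\,dz\,dx .\end{aligned}$$
Cauchy–Schwarz gives the stated bound. By (11), the last expression equals
$$-\int\partial_j\Theta\cdot(Q_\varepsilon\wedge G_{\varepsilon,j})\,dx+o(1).$$
On the support of $\Theta$, $Q_\varepsilon$ converges strongly and $G_{\varepsilon,j}$ weakly in $L^2$. This gives the limit. $\square$

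The third lemma defines the rotational viscosity $\gamma$.

**Lemma 3.** *There is $\gamma=\gamma(\alpha)>0$ such that, for all $\nu\in\mathbb S^2$ and $a\in\mathbb R^3$, some $\psi_a\in C^\infty(\mathbb S^2)$ satisfies*
$$L_{Sq(\nu)}\psi_a=a\cdot\mathcal Rh_\nu,\qquad-\langle\psi_a\,b\cdot\mathcal Rh_\nu\rangle=\gamma\,a\cdot b\quad\text{for all }b\perp\nu .$$

*Proof.* Since $\langle\mathcal Rh_\nu\rangle=0$, the equation has a unique smooth solution $\psi_a$ of mean zero, and it is linear in $a$. Recall that $M_{Sq(\nu)}=h_\nu$. The bilinear form
$$\Gamma_\nu(a,b):=-\langle\psi_a\,b\cdot\mathcal Rh_\nu\rangle=\langle h_\nu\,\mathcal R\psi_a\cdot\mathcal R\psi_b\rangle$$
is therefore symmetric. From
$$\mathcal Rh_\nu=2\eta\,(m\cdot\nu)(m\wedge\nu)\,h_\nu\tag{12}$$
we see that $\psi_\nu=0$, and that $\Gamma_\nu(a,a)>0$ for each unit vector $a\perp\nu$.

The construction commutes with rotations, and $SO(3)$ acts transitively on orthonormal pairs $(\nu,a)$. Hence $\Gamma_\nu(a,a)$ has the same value $\gamma$ for all such pairs. Polarization finishes the proof. $\square$

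## 4. Proof of part (ii)

Part (i) is proved independently in §5. In this section constants do not depend on $\varepsilon$, and "locally" means on every set $W\times(0,T)$. We pass to subsequences without relabeling.

### Step 1. The fluctuation

Put $Q_\varepsilon=Q[f_\varepsilon]$ and $A_\varepsilon=k_\varepsilon*Q_\varepsilon$, and define $w_\varepsilon$ by
$$f_\varepsilon=M_{A_\varepsilon}(1+\varepsilon w_\varepsilon).$$
We have $\mathcal R\mu_\varepsilon=\mathcal R\log(f_\varepsilon/M_{A_\varepsilon})$. Lemma 1, (3) and (4) give
$$\|w_\varepsilon\|^2_{L^2(\Omega\times\mathbb S^2)}\le\frac C{\varepsilon^2}\int_\Omega\langle f_\varepsilon|\mathcal R\mu_\varepsilon|^2\rangle\le C.\tag{13}$$
So we may assume that $w_\varepsilon\rightharpoonup w$ in $L^2(\Omega\times\mathbb S^2)$.

Since $f_\varepsilon\mathcal R\mu_\varepsilon=\varepsilon M_{A_\varepsilon}\mathcal Rw_\varepsilon$, equation (1) reads $\partial_tf_\varepsilon=L_{A_\varepsilon}w_\varepsilon$. Thus
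$$\partial_t\langle f_\varepsilon\,p\rangle=\langle w_\varepsilon\,L_{A_\varepsilon}p\rangle\qquad\text{for all }p\in C^\infty(\mathbb S^2).\tag{14}$$
Moreover, $\langle\mathcal RM_{A_\varepsilon}\rangle=0$ and (8) give
$$\langle w_\varepsilon\,\mathcal RM_{A_\varepsilon}\rangle=\frac1\varepsilon\langle f_\varepsilon\,\mathcal R\log M_{A_\varepsilon}\rangle=\frac{2\alpha}\varepsilon\,Q_\varepsilon\wedge A_\varepsilon.\tag{15}$$
We will pass to the limit in these two identities and then eliminate $w$.

### Step 2. Strong convergence

Take for $p$ the entries of $q$ in (14). By (9) and (13), $\|\partial_tQ_\varepsilon\|_{L^2(\Omega)}\le C$. Together with (3) and (4), this gives, for all $s,t\ge0$,
$$\|Q_\varepsilon(t)-Q_\varepsilon(s)\|_2\le C|t-s|^{1/2},\qquad\|Q_\varepsilon(t)-Q_*\|_2+\|D_\varepsilon Q_\varepsilon(t)\|_k\le C(1+\sqrt t).$$
By Lemma 2(a), the Arzelà–Ascoli theorem and a diagonal argument,
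$$Q_\varepsilon\to Q\quad\text{and}\quad A_\varepsilon\to Q\qquad\text{in }C([0,T];L^2(W))\text{ for all }T,W.$$
The limit satisfies $\partial_tQ\in L^2(\Omega)$. By Lemma 2(b), $\|Q(t)-Q_*\|_{H^1}\le C(1+\sqrt t)$ for every $t$. By (9),
$$M_{A_\varepsilon}\to M_Q\qquad\text{locally in }L^2_{x,t}\big(C^1(\mathbb S^2)\big).\tag{16}$$
By (13), $\|f_\varepsilon-M_{A_\varepsilon}\|_{L^2}\le C\varepsilon$. Hence $f_\varepsilon\to M_Q$ locally in $L^2_{x,t}(L^2(\mathbb S^2))$, and in particular $Q[M_Q]=Q$.

Along a subsequence, $f_\varepsilon\to M_Q$ in $L^2(\mathbb S^2)$ for a.e. $(x,t)$. The functional $\mathcal E_0$ is continuous under this convergence, because $|s\log s|\le1+s^2$. By (3) and (4), the nonnegative function $\mathcal E_0[f_\varepsilon]-E_0$ has integral at most $CT\varepsilon$ over $\mathbb R^d\times(0,T)$. Fatou's lemma gives $\mathcal E_0[M_Q]=E_0$ a.e. By §2, for a.e. $(x,t)$ there is $\nu$ with $M_Q=h_\nu$ and $Q=Sq(\nu)$.

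### Step 3. The director

Extend $Q$ evenly in $t$, so that $Q\in H^1_{loc}(\mathbb R^{d+1})$, and apply Fact B to $Q/S$ on increasing balls. Two liftings on a ball agree up to a constant sign, since their scalar product is an $H^1$ function with values $\pm1$. The liftings therefore glue to a map $n\in H^1_{loc}(\mathbb R^{d+1};\mathbb S^2)$ with
$$Q=Sq(n),\qquad M_Q=h_n .$$

Every first derivative satisfies $|\partial Q|^2=2S^2|\partial n|^2$. Hence $\partial_tn\in L^2(\Omega)$ and $\nabla n\in L^\infty(0,T;L^2)$. Choose the representative with $\|n(t)-n(s)\|_2\le C|t-s|^{1/2}$. By continuity and weak lower semicontinuity, $Q(t)=Sq(n(t))$ and $\nabla n(t)\in L^2$ for every $t\ge0$. In particular $Q[f_\varepsilon^{in}]\to Sq(n(0))$ in $L^2_{loc}$.

To obtain (5), it remains to choose the sign of $n$ so that $n(0)-e_0\in L^2$. Let $\phi=n(0)\cdot e_0$ and $v=\phi-\phi^3/3$. Then
$$1-\phi^2=\frac{|Q(0)-Q_*|^2}{2S^2}\in L^1\cap L^\infty,\qquad\nabla v=(1-\phi^2)\nabla\phi\in L^1 .$$
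Let $v_R$ be the mean of $v$ over $\{|x|<R\}$. The scale-invariant Sobolev–Poincaré inequality gives
$$\|v-v_R\|_{L^{d/(d-1)}(|x|<R)}\le C\|\nabla v\|_1 .$$
The numbers $v_R$ are bounded, so they converge to some $c$ along a sequence $R\to\infty$. By Fatou's lemma, $v-c\in L^{d/(d-1)}(\mathbb R^d)$.

Replacing $n$ by $-n$ if necessary, assume $c\ge0$. On the set $\{\phi\le-\frac12\}$ we have $v-c\le-\frac{11}{24}$, so this set has finite measure. Outside it, $|n(0)-e_0|^2=2(1-\phi)\le4(1-\phi^2)$. Thus $n(0)-e_0\in L^2$, and (5) follows.

### Step 4. The limit equation

Put $\omega=n\wedge\partial_tn$. Then $\omega\perp n$ and $\partial_tn=\omega\wedge n$. The chain rule and (12) give $\partial_th_n=-\omega\cdot\mathcal Rh_n$.

By (16), $L_{A_\varepsilon}p\to L_Qp$ strongly, locally in $L^2$. Since $w_\varepsilon\rightharpoonup w$, identity (14) passes to the limit in distributions:
$$-\langle p\;\omega\cdot\mathcal Rh_n\rangle=\langle w\,L_Qp\rangle\qquad\text{a.e. in }\Omega .$$
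Apply this to a countable set of smooth $p$ that is dense in $C^2(\mathbb S^2)$. Outside a single null set of points $(x,t)$, the identity then holds for all $p\in C^2(\mathbb S^2)$.

At such a point take $p=\psi_a$ from Lemma 3, with $\nu=n(x,t)$. We get $\gamma\,a\cdot\omega=a\cdot\langle w\mathcal Rh_n\rangle$ for every $a\in\mathbb R^3$, that is,
$$\langle w\,\mathcal Rh_n\rangle=\gamma\;n\wedge\partial_tn.\tag{17}$$

Finally, multiply (15) by $\Theta$ and integrate over $\Omega$. On the left use (16) and $w_\varepsilon\rightharpoonup w$. On the right use Lemma 2(b) for each $t$, and dominated convergence in $t$. This gives
$$\int_\Omega\Theta\cdot\langle w\,\mathcal Rh_n\rangle=-\alpha\kappa\int_\Omega\partial_j\Theta\cdot(Q\wedge\partial_jQ).\tag{18}$$
By (8), $Q\wedge\partial_jQ=S\,n\wedge(\partial_jQ)n=S^2\,n\wedge\partial_jn$. Substituting (17) into (18) gives (6) with $\Lambda=\alpha\kappa S^2/\gamma$. $\square$

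## 5. Proof of part (i)

Fix $\varepsilon$ and $T$, and drop the index $\varepsilon$ from $f$. Constants may now depend on $\varepsilon$, $T$ and the initial datum.

**The linear problem.** For measurable $B:(0,T)\to\mathcal B$, consider on $\mathbb S^2$ the equation
$$\varepsilon\,\partial_tg=\mathcal R\cdot\big(\mathcal Rg-\alpha g\,\mathcal R(B:q)\big).\tag{19}$$
It is linear and parabolic with bounded coefficients. For $g(0)\in L^2$ it has a unique solution in $X_T\subset C([0,T];L^2)$. This solution conserves mass and satisfies $\|g\|_{X_T}\le C\|g(0)\|_2$.

Since $|\Delta_{\mathbb S^2}(B:q)|\le6$, the function $\delta e^{-6\alpha t/\varepsilon}$ is a subsolution. By the weak maximum principle it bounds $g$ from below whenever $g(0)\ge\delta$.

Let $\tilde g$ solve (19) with coefficient $\tilde B$. Testing the difference of the equations with $g-\tilde g$ and using Young's inequality gives
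$$\frac d{dt}\|g-\tilde g\|_2^2\le C\|g-\tilde g\|_2^2+C|B-\tilde B|^2\|\tilde g\|_2^2 .$$
By Gronwall's lemma,
$$\|g(t)-\tilde g(t)\|_2^2\le C\|g(0)-\tilde g(0)\|_2^2+C\|\tilde g(0)\|_2^2\int_0^t|B-\tilde B|^2ds.\tag{20}$$

**Existence and uniqueness.** Let $Y=L^\infty(\mathbb R^d\times(0,T);\mathcal B)$, a complete metric space. For $A\in Y$, let $f^A(x,\cdot)$ solve (19) with $B=A(x,\cdot)$ and datum $f^{in}(x,\cdot)$. It is measurable in $x$ by (20). The map $\Phi(A)=k_\varepsilon*Q[f^A]$ sends $Y$ into $Y$, and its fixed points correspond exactly to the solutions of (1) in the stated class. By (20),
$$\|\Phi(A)-\Phi(\tilde A)\|^2_{L^\infty(\mathbb R^d\times(0,t))}\le C\int_0^t\|A-\tilde A\|^2_{L^\infty(\mathbb R^d\times(0,s))}\,ds .$$
So $\Phi^j$ has Lipschitz constant at most $((CT)^j/j!)^{1/2}$, and $\Phi$ has a unique fixed point $A$. Put $f=f^A$ and $Q=Q[f]$. Since $T$ is arbitrary, this proves global existence, uniqueness and the lower bound.

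**Square integrability in $x$.** The iterates $A^0=Q_*$, $A^{j+1}=\Phi(A^j)$ converge to $A$ in $Y$. The function $h_{e_0}=M_{Q_*}$ is a stationary solution of (19) with $B=Q_*$. Apply (20) with $\tilde g=h_{e_0}$ and integrate in $x$:
$$\|A^{j+1}(t)-Q_*\|_2^2\le4\pi\|f^{A^j}(t)-h_{e_0}\|^2_{L^2(\mathbb R^d\times\mathbb S^2)}\le C+C\int_0^t\|A^j(s)-Q_*\|_2^2\,ds .$$
By induction all three quantities are at most $Ce^{Ct}$. Fatou's lemma gives
$$\sup_{t\le T}\Big(\|f(t)-h_{e_0}\|_{L^2(\mathbb R^d\times\mathbb S^2)}+\|A(t)-Q_*\|_2\Big)<\infty.\tag{21}$$

**Regularity.** For $p\in C^\infty(\mathbb S^2)$,
$$\varepsilon\,\partial_t\langle fp\rangle=\langle f\,\Delta_{\mathbb S^2}p\rangle+\alpha A_{ij}\langle f\,\mathcal Rq_{ij}\cdot\mathcal Rp\rangle.\tag{22}$$
All moments $\langle fp\rangle$ are bounded. If they all have $\ell$ time derivatives bounded uniformly in $x$, then so does $A=k_\varepsilon*\langle fq\rangle$, and (22) gives $\ell+1$ such derivatives. Thus the coefficients of the linear equation for $f(x,\cdot)$ are smooth in $(t,m)$, with bounds uniform in $x$. Interior parabolic regularity gives the asserted smoothness.

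**The energy identity.** Take for $p$ the entries of $q$ in (22), and subtract the same identity for $h_{e_0}$. This gives
$$|\partial_tQ|\le C\big(\|f-h_{e_0}\|_{L^2(\mathbb S^2)}+|A-Q_*|\big).$$
By (21), $u=Q-Q_*$ belongs to $W^{1,\infty}(0,T;L^2(\mathbb R^d))$.

For a.e. $x$ and all $t>0$, multiply (1) by $\mu$ and integrate over $\mathbb S^2$:
$$\partial_t\mathcal E_0[f]+\alpha(Q-A):\partial_tQ=-\frac1\varepsilon\langle f|\mathcal R\mu|^2\rangle .$$
Since $f(x,\cdot)\in C([0,T];L^2(\mathbb S^2))$, the function $\mathcal E_0[f]$ is continuous at $t=0$. Therefore
$$\mathcal E_0[f(t)]-E_0+\frac1\varepsilon\int_0^t\langle f|\mathcal R\mu|^2\rangle\,ds=\mathcal E_0[f^{in}]-E_0-\alpha\int_0^t(u-k_\varepsilon*u):\partial_tu\,ds .$$
The energy excess and the dissipation on the left are nonnegative, and the right side is integrable in $x$. By (10),
$$(u-k_\varepsilon*u,\partial_tu)_{L^2}=\frac\varepsilon4\frac d{dt}\|D_\varepsilon u\|_k^2 .$$
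Integrating in $x$ gives (3). $\square$

**Remark (the two forms of the energy).** In [LW] the energy is first introduced as the integral in $x$ of $\langle f\log f+\frac12f\,\mathcal U_\varepsilon[f]\rangle-E_0$, and is then rewritten as (2). With $u=Q[f]-Q_*\in L^2$, this density equals
$$\mathcal E_0[f]-E_0+\frac\alpha2\,u:(u-k_\varepsilon*u)+\frac\alpha2\,Q_*:(u-k_\varepsilon*u).$$
By (10), all terms but the last integrate to (2). Integrate the last term against a standard cutoff $\chi_R=\chi(\cdot/R)$. Since $0\le1-\hat k(\xi)\le\kappa|\xi|^2/2$, the result is at most $C\|u\|_2\|\Delta\chi_R\|_2=O(R^{d/2-2})$ in absolute value, and this tends to zero. So the two forms agree.
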